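\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{defi}[theo]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On Lagrangians of hypergraphs with bounded matching number and Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $M_t^r$ for the $r$-uniform matching with $t$ edges, and $\A_k$ for the family of $r$-sets having at least $k$ elements in $\{1,\dots,kt-1\}$. A conjecture of Hefetz and Keevash, now a theorem, gives the Tur\'an number of the extension of $M_2^r$. We solve this problem for every uniformity $r\ge3$ and every $t\ge t_0$, where $t_0$ is an absolute constant. The supremum of the Lagrangians of $M_t^r$-free $r$-graphs is given by one of the families $\A_k$, and for large $n$ every extremal $r$-graph for the extension of $M_t^r$ is a blowup of one of them. In contrast with the Erd\H{o}s matching problem, the intermediate families are needed. The clique $\A_r$ is optimal up to $r=(7.35\ldots+o(1))\ln t$, and beyond this point the optimal $k$ has order $\ln t$. The family $\A_1$, which is optimal for $t=2$ and $r\ge4$, is never optimal for large $t$.
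\end{abstract}

\section{Introduction}

An {\em $r$-graph} $G$ on a set $V$ is a subset of $V^{(r)}$, the collection of $r$-subsets of $V$. Its number of edges is $|G|$, and $G[U]$ is its subgraph induced by $U$. The {\em Tur\'an number} $ex(n,F)$ is the largest size of an $r$-graph on $[n]=\{1,\dots,n\}$ which is {\em $F$-free}, that is, contains no copy of $F$. The {\em Tur\'an density} $\pi(F)$ is the limit of $ex(n,F)/\binom nr$.

\begin{defi}
A {\em weighting} of an $r$-graph $G$ is a probability vector $\vec x$ indexed by its vertices. Put $\lambda(G,\vec x)=\sum_{e\in G}\prod_{v\in e}x_v$. The {\em Lagrangian} $\lambda(G)$ is the maximum of $\lambda(G,\vec x)$, and a weighting attaining it is {\em optimum}. The {\em Lagrangian density} $\pi_\lambda(F)$ is the supremum of $r!\lambda(G)$ over all finite $F$-free $r$-graphs $G$.
\end{defi}

Let $F$ have $p$ vertices. Its {\em extension} $H_p^F$ has, in addition to the edges of $F$, one edge for each pair of vertices lying in no edge of $F$. This edge consists of the pair and $r-2$ new vertices of its own. By work of Sidorenko \cite{Sid} and Frankl and F\"uredi \cite{FF}, $\pi(H_p^F)=\pi_\lambda(F)$. This identity is one of the few sources of exactly known hypergraph Tur\'an densities.

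Let $M_t^r$ consist of $t$ disjoint $r$-sets. Finding $\pi_\lambda(M_t^r)$ is the Lagrangian form of the Erd\H{o}s matching problem \cite{Erd}. Hefetz and Keevash \cite{HK} showed that the clique $K_5^3$ is optimal for $M_2^3$, and conjectured that the star is optimal for $M_2^r$ when $r\ge4$. Their conjecture was proved by Wu, Peng and Chen \cite{WPC} for $r=4$ and by Bene Watts, Norin and Yepremyan \cite{BNY} in general. For larger matchings, Jiang, Peng and Wu \cite{JPW} showed that the clique $K_{3t-1}^3$ is optimal when $r=3$. Wu \cite{Wu} found that $\pi_\lambda(M_3^4)$ is irrational, and $4$-uniform matchings are studied further in \cite{YP}. We know of no published determination of $\pi_\lambda(M_t^r)$ with $r\ge5$ and $t\ge3$.

The natural candidates are Frankl's families \cite{Fra}. For $1\le k\le r$ and $m=kt-1$, let
$$\A_k=\{e\in\mathbb N^{(r)}:|e\cap[m]|\ge k\}.$$
This $r$-graph is $M_t^r$-free. Spreading weight $a$ evenly on $[m]$, and the rest thinly on the other vertices, shows that $\pi_\lambda(M_t^r)$ is at least
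$$\Lambda_k=\max_{0\le a\le1}\ \sum_{j=k}^r\binom rj\frac{m(m-1)\cdots(m-j+1)}{m^j}\,a^j(1-a)^{r-j}.$$
Put $\Lambda=\max_k\Lambda_k$, and call $k$ {\em optimal} if $\Lambda_k=\Lambda$. Given a partition $V_0,V_1,\dots,V_m$ of a vertex set, let $B_k(V_0,\dots,V_m)$ consist of the $r$-sets which meet at least $k$ of $V_1,\dots,V_m$ and meet each of $V_1,\dots,V_m$ at most once. Let $b_k(n)$ be the largest size of such an $r$-graph on $n$ vertices.

We determine the Tur\'an number of the extension of every large matching, in all uniformities at once.

\begin{theo}\label{turan}
There is an absolute constant $t_0$ such that for all $t\ge t_0$, all $r\ge3$ and all $n\ge n_0(r,t)$,
$$ex(n,H_{rt}^{M_t^r})=\max_{1\le k\le r}b_k(n).$$
Every extremal $r$-graph has the form $B_k(V_0,\dots,V_{kt-1})$ with $k$ optimal.
\end{theo}

The main work lies in the following theorem on Lagrangians.

\begin{theo}\label{lagr}
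For all $t\ge t_0$ and $r\ge3$ we have $\pi_\lambda(M_t^r)=\Lambda$. Moreover, there is $\eps=\eps(r,t)>0$ such that every $M_t^r$-free $r$-graph $G$ with $r!\lambda(G)>\Lambda-\eps$ is isomorphic to a subgraph of $\A_k$ for some optimal $k$.
\end{theo}

The Erd\H{o}s Matching Conjecture says that only $\A_1$ and $\A_r$ matter when edges are counted without weights. Chi, Sun and Wang \cite{CSW} recently proved it for $t$ large in terms of $r$. For Lagrangians the picture is different. Let $\beta=1.25643\ldots$ be the positive root of $e^\beta=1+2\beta$, and put
$$\rho=e^\beta=3.51286\ldots,\qquad \tau=1-\frac1\rho=\frac{2\beta}\rho,\qquad C_*=\Big(\ln\frac1\tau-\frac1{4\beta}\Big)^{-1}=7.35\ldots.$$

\begin{coro}\label{phase}
Fix $\eps>0$, let $t\to\infty$ and let $r=r(t)\ge3$.
\\{\rm(i)} If $r\le(C_*-\eps)\ln t$, then eventually only $k=r$ is optimal, and so $\pi_\lambda(M_t^r)=r!\lambda(K_{rt-1}^r)$.
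\\{\rm(ii)} If $r\ge(C_*+\eps)\ln t$, then eventually $k=r$ is not optimal, and every optimal $k$ is $\Theta(\ln t)$.
\\{\rm(iii)} If $r/\ln t\to\infty$, then every optimal $k$ satisfies $k\sim\beta^{-1}\ln t$, and
$1-\pi_\lambda(M_t^r)\sim\frac{\rho^2}{2\beta}\cdot\frac{\ln t}t$.
\end{coro}

As in Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS}, a fractional cover turns our problem into one about sums of independent random variables. Covers which miss a few edges also appear, for fixed $r$, in \cite{CLZ,CSW}. Here the constraint falls on the moment of order $1/2$ instead of the mean, which is the reason for the different answer. We estimate the relevant tail up to a factor $1+o(1)$ by exponential tilting, in the manner of Cram\'er and of Bahadur and Rao \cite{BR}. This gives the approximate structure of an extremal $r$-graph, and a local argument makes it exact. Theorem \ref{turan} then follows by the stability method of Norin and Yepremyan \cite{NY}.

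\section{Preliminaries}

Put $P(G,\vec x)=r!\lambda(G,\vec x)$. This is the probability that $r$ independent samples from $\vec x$ are distinct and form an edge of $G$. For a vector $\vec z$ we write $z(A)=\sum_{v\in A}z_v$, and $\|\vec z\|$ is the Euclidean norm. The notation $f\asymp g$ means $f=\Theta(g)$, and {\em whp} means with probability $1-o(1)$. The {\em link} of a vertex $v$ is $\{e\setminus\{v\}:v\in e\in G\}$, regarded as an $(r-1)$-graph on the other vertices.

An $r$-graph on $[n]$ is {\em left-compressed} if replacing a vertex of an edge by a smaller vertex outside that edge always gives an edge. The next two facts are standard.

\begin{fact}{\rm(see \cite{Fra,JPW})}\label{shift}
For every $M_t^r$-free $G$ on $[n]$ there are a left-compressed $M_t^r$-free $G^*$ on $[n]$ and a bijection $e\mapsto e^*$ from $G$ to $G^*$, where $e^*$ arises from $e$ by successively replacing vertices by smaller ones. Every left-compressed $r$-graph has a non-increasing optimum weighting.
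\end{fact}

\begin{fact}{\rm(\cite{FR})}\label{first}
If $\vec x$ is optimum for $G$ and $x_v>0$, then $v$ and $r-1$ independent samples from $\vec x$ form an edge with probability $P(G,\vec x)$.
\end{fact}

\begin{lemma}\label{hall}
Let $e_1,\dots,e_t$ be edges, not necessarily distinct, of a left-compressed $r$-graph $G$. If $\sum_i|e_i\cap[s]|\le s$ for all $s$, then $G$ contains $M_t^r$.
\end{lemma}
\begin{proof}
List the $rt$ occurrences of vertices in non-decreasing order. The $j$th is at least $j$. Replacing it by $j$, for every $j$, gives $t$ disjoint edges.
\end{proof}

In particular, $\{t,2t,\dots,rt\}$ is not an edge of any left-compressed $M_t^r$-free $r$-graph, as observed by Frankl \cite{Fra}.

We use the following standard estimates, in which $X=\sum X_i$ is a sum of independent non-negative random variables.
\begin{itemize}
\item[(E1)] Let $X_i\le M$ and $0<\eps\le1$. If $\E X\le s/(1+\eps)$, then $\PP(X\ge s)\le e^{-\eps^2s/(6M)}$. If $\E X\ge(1+\eps)s$, the same bound holds for $\PP(X\le s)$.
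\item[(E2)] $\PP(X\le\E X-s)\le\exp(-s^2/(2\sum\E X_i^2))$ for $s\ge0$.
\item[(E3)] Let $X$ be binomial. Then $\PP(X\ge j)\le(\E X)^j/j!$, and the ratio $\PP(X=j-1)/\PP(X=j)$ increases with $j$. If the variance $s^2$ tends to infinity, then $\PP(X=j)\sim(2\pi s^2)^{-1/2}$ for $j=\E X+o(s)$.
\item[(E4)] Suppose that a distribution on $V$ is proportional to $1+\xi_v$, where $\eta=k\|\vec\xi\|^2/|V|=o(1)$. Then $k$ independent samples from it are within total variation distance $O(\sqrt\eta)$ of $k$ independent uniform samples.
\end{itemize}

The next lemma is related to Feige's inequality \cite{Fei}, which Ferber and Jain \cite{FJ} used to obtain degree conditions independent of the uniformity. We need a version for small degrees, and prove it by the fourth moment method.

\begin{lemma}\label{dual}
Let $Q$ be a $k$-graph on a finite set $V$, let $0<\gamma\le1$, and let $v_1,\dots,v_k$ be independent samples from a distribution on $V$. Suppose that $\PP(\{v_1,\dots,v_k\}\notin Q)<\gamma/100$ and that $\PP(\{v,v_1,\dots,v_{k-1}\}\in Q)\ge\gamma$ for every $v\in V$. If $\vec z\in\mathbb R^V$ satisfies $z(A)\ge0$ for all $A\in Q$, then $\E z_{v_1}\ge0$.
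\end{lemma}
\begin{proof}
Suppose not. Rescale so that $\min z_v=-1$, and put $X_i=z_{v_i}$. The hypothesis at a vertex attaining the minimum gives $\PP(X_1+\dots+X_{k-1}\ge1)\ge\gamma$. Take the least $M\ge1$ with $k\PP(X_1>M)\le1/2$. Put $X_i'=\min(X_i,M)$, $Y=\sum_{i\le k}(X_i'-\E X_i')$ and $s^2=\E Y^2$. Note that $\E X_i'<0$.

We claim that $s^2\ge\gamma M^2/2$. This is clear if $k\PP(X_1\ge M)\ge\gamma/2$. Otherwise $M=1$ and $\PP(X_1'+\dots+X'_{k-1}\ge1)\ge\gamma/2$, so it follows from Chebyshev's inequality. Hence $\E Y^4\le3s^4+4M^2s^2\le11s^4/\gamma$. By the Cauchy--Schwarz and H\"older inequalities,
$$\PP(Y<0)\ge\frac{(\E|Y|)^2}{4s^2}\ge\frac{s^4}{4\E Y^4}\ge\frac\gamma{44}.$$
The events $Y<0$ and $\max X_i\le M$ are decreasing in the $X_i$. By Harris's inequality both occur with probability at least $\gamma/88$. When they do, $\sum X_i<0$ and the samples do not form an edge, a contradiction.
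\end{proof}

\begin{lemma}\label{perfect}
Let $s\to\infty$ and $2\le k=O(\ln s)$. If a left-compressed $k$-graph $Q$ on $[ks]$ has density $1-\eta$ and no perfect matching, then the link of the vertex $ks$ has density at most $100\eta+O(s^{-1/10})$.
\end{lemma}
\begin{proof}
Suppose not. The vertex $ks$ has the smallest link. Let $b=\lceil s^{9/10}\rceil$ and $V=[ks]\setminus[b]$. Using independent uniform samples from $V$ in place of uniform subsets changes the densities of $Q$ and its links by $O(s^{-1/10})$. So Lemma \ref{dual} applies to $Q[V]$, and by Farkas' lemma $Q[V]$ has a perfect fractional matching.

Let $b'=\lfloor\sqrt s\rfloor$. Choose $s-b'$ edges independently, with probabilities proportional to this fractional matching, and add $b'$ copies of an edge of $Q[V]$ containing $ks$. For $b'<i\le|V|$, the expected number of occurrences of the last $i$ vertices in the random edges is $ik(s-b')/|V|\ge(1+b/(2ks))i$. By (E1), whp there are at least $i$ occurrences for every such $i$. For all other $i\le ks$ our $s$ edges have this property automatically. Lemma \ref{hall} now gives a perfect matching, a contradiction.
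\end{proof}

Finally we record some properties of $\A_k$, for $t\ge3$ and $m=kt-1$. For a probability vector $\vec z=(z_0,\dots,z_m)$, let
$$f_k(\vec z)=\sum_{j=k}^r\frac{r!}{(r-j)!}\,z_0^{r-j}\sum_{A\in[m]^{(j)}}\prod_{i\in A}z_i.$$
This is the probability that, among $r$ samples from $\vec z$, the non-zero ones are distinct and number at least $k$. Such polynomials are used in \cite{BNY}. By Maclaurin's inequality every maximizer has $z_1=\dots=z_m>0$. Thus
\begin{equation}\label{fk}
P(\A_k,\vec x)\le f_k(1-x([m]),x_1,\dots,x_m)\le\Lambda_k.
\end{equation}

\begin{fact}\label{max}
If $f_k(\vec z)=\Lambda$, then either $k=r$ and $z_0=0$, or $k\le r-2$ and $z_0>0$.
\end{fact}
\begin{proof}
The case $k=r$ is clear. If $k=r-1$, or if $k<r$ and $z_0=0$, then $f_k(\vec z)\le r!\lambda(K_{kt}^r)<\Lambda_r$.
\end{proof}

\section{Lagrangians of $M_t^r$-free $r$-graphs}

We will deduce Theorem \ref{lagr} from the following statement.

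\begin{prop}\label{main}
There is $t_0$ such that the following holds for all $t\ge t_0$ and $r\ge3$. Let $G$ be a left-compressed $M_t^r$-free $r$-graph on $[n]$ with an optimum weighting $x_1\ge\dots\ge x_n>0$. If $P=P(G,\vec x)\ge\Lambda-t^{-3}$, then for some $k\in[r]$,
$$P(G\setminus\A_k,\vec x)\le16(\Lambda_k-P).$$
\end{prop}

If $n<rt$ we can take $k=r$. So in Sections 3.1--3.3 we consider an arbitrary sequence of instances $(t,r,G,\vec x)$ satisfying the hypotheses, with $t\to\infty$ and $n\ge rt$. It suffices to prove that the conclusion eventually holds. Asymptotic notation refers to this sequence, and nothing is assumed about $r$. Put $L=\ln t$. The {\em samples} are independent vertices $v_1,\dots,v_r$ with distribution $\vec x$.

\subsection{Lower bounds and a fractional cover}

Let $X$ be binomial with parameters $r$ and $a$. A union bound gives
\begin{equation}\label{constr}
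1-\Lambda\le\binom r2\frac{a^2}{kt-1}+\PP(X<k)\qquad(1\le k\le r).
\end{equation}
Take $k=r$ and $a=1$ if $r\le10L$, and take $k=\lceil L\rceil$ and $a=10L/r$ otherwise. This shows that $1-\Lambda=O(L/t)$.

For a sharper bound, put $p(a)=\rho a(1-\tau a)$, and for $0<a\le1/2$ define
$$\chi(a)=\frac{ra^2}{p(a)},\qquad\Psi(a)=r\ln(1-\tau a)+\beta\chi(a),$$
$$J(a)=\frac{e^{\Psi(a)}}{(\rho-1)\sqrt{2\pi\chi(a)(1-\chi(a)/r)}}.$$
In this range $\chi(a)\le r/4$ and
\begin{equation}\label{deriv}
p'(a)\asymp1,\qquad-\Psi'(a)=\frac{r\tau(1-2\tau a)}{2(1-\tau a)^2}\asymp r,\qquad-\Psi(a)\asymp\chi(a)\asymp ra.
\end{equation}
The roots of $p(a)=1$ are $1$ and $a_0=1/(\rho-1)<0.398$, and $\Psi(a_0)=-r/C_*$.

\begin{lemma}\label{lower}
If $a\le1/2$ and $ra\asymp L$, then
$$t(1-\Lambda)\le\tfrac{r-1}2\,p(a)+(1+o(1))tJ(a)+o(1).$$
\end{lemma}
\begin{proof}
Write $\chi=\chi(a)$. Apply (\ref{constr}) with $k=\lceil\chi\rceil$ and with $a'=a\sqrt{k/\chi}$ in place of $a$. The first term is $(r-1)p(a)/(2t)+O(t^{-2})$. The second equals
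$$(1-\tau a')^r\rho^k\sum_{h\ge1}\rho^{-h}\,\PP(X'=k-h),$$
where $X'$ is binomial with $r$ trials and mean $ra'/(\rho(1-\tau a'))=k+O(1)$. Since $a'-a=(1+o(1))a(k-\chi)/(2\chi)$, we have
$$r\ln\frac{1-\tau a'}{1-\tau a}=-\frac{\rho\tau}2(k-\chi)+o(1)=-\beta(k-\chi)+o(1).$$
So $(1-\tau a')^r\rho^k\sim e^{\Psi(a)}$, and by (E3) the second term is $(1+o(1))J(a)$.
\end{proof}

Now we turn to $G$. The number of pairs of equal samples has mean $\sigma=\binom r2\|\vec x\|^2$ and second moment at most $\sigma+3\sigma^{3/2}+\sigma^2$. So the probability of a repetition lies between $\sigma/(1+3\sqrt\sigma+\sigma)$ and $\sigma$. It is also at most $1-P$, which is $O(L/t)$ and is at most $\binom r2/(rt-1)+t^{-3}$. Hence $\sigma=O(L/t)$ and $rt\|\vec x\|^2\le1+O(t^{-1/3})$.

Let $\N$ be the event that the samples are distinct but do not form an edge. Put
$$q=\PP(\N),\qquad T=t+2t^{3/4},\qquad c=\|\vec x\|\sqrt T.$$
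The preceding estimates give
\begin{equation}\label{basic}
r^2c^2=O(L),\qquad rc^2\le1+O(t^{-1/4}),\qquad t(1-P)=\binom r2c^2+tq+o(1).
\end{equation}

Call a set $e$ {\em typical} if $|e\cap[s]|\le M(s):=L^2(1+\sqrt{s/t})$ for all $s$. For $j\ge0$, the expected number of samples in $[4^jt]$ is at most $r\|\vec x\|2^j\sqrt t=O(2^j\sqrt L)$. By (E3), with probability at least $1-t^{-10}$ this number is at most $2^{j-1}L^2$ for every $j$. In that case the set of samples is typical, even after any one vertex is added to it.

\begin{lemma}\label{cover}
There are $w_1\ge\dots\ge w_n\ge0$ with sum $T$ such that $w(e)\ge1$ for every typical edge $e$ of $G$.
\end{lemma}
\begin{proof}
Maximize $\sum_ef(e)$ over non-negative functions $f$ on the typical edges, subject to $\sum_ef(e)|e\cap[s]|\le s$ for all $s\in[n]$. The dual program asks for a cover of least total weight which is a non-negative combination of the indicators of the sets $[s]$. So it suffices to show that the maximum is at most $T$, since we may then increase $w_1$ to make the sum exactly $T$.

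Suppose that $f$ has total greater than $T$. After discarding the edges which contain a vertex $v\le t^{3/4}$, the total is still at least $(1+t^{-1/4})t$. Choose $t$ of the remaining edges independently, with probabilities proportional to $f$. For $s>t^{3/4}$, (E1) gives
$$\PP\Big(\sum_i|e_i\cap[s]|>s\Big)\le\exp\Big(-\frac{s}{6\sqrt t\,M(s)}\Big)\le\exp\Big(-\frac{s^{1/3}}{12L^2}\Big).$$
These bounds sum to $o(1)$, so $G$ contains $M_t^r$ by Lemma \ref{hall}, a contradiction.
\end{proof}

Put $S=\sum_{i\le r}w_{v_i}$. Then
\begin{equation}\label{small}
\PP(S<1)\le1-P+t^{-10}=O(L/t).
\end{equation}

\subsection{The approximate structure}

The constant $\beta$ comes from the following inequality. Let $g(W)=(1-\rho^{-W})/\tau$.

\begin{lemma}\label{point}
There is an absolute constant $c_0>0$ such that for all $u,W\ge0$,
$$\frac{u^2+W}2-ug(W)\ge
\begin{cases}c_0\big((u-1)^2+(W-1)^2\big)&\text{if }1/2\le W\le2,\\ c_0(u^2+W)&\text{otherwise.}\end{cases}$$
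\end{lemma}
\begin{proof}
The logarithmic derivative of $g(W)/\sqrt W$ is $\beta/(e^{\beta W}-1)-1/(2W)$. It is positive on $(0,1)$, negative on $(1,\infty)$, and has a simple zero at $1$. Also $g(1)=1$. Hence $W-g(W)^2$ is at least a positive constant times $(W-1)^2$ on $[1/2,2]$, and at least a positive constant times $W$ elsewhere. Twice the left side equals $(u-g(W))^2+W-g(W)^2$. The lemma follows because $g$ is Lipschitz and $g(W)^2\le W$.
\end{proof}

Let $0<\kappa\le\kappa_1:=c^{-2}$. This real parameter will play the role of $k$. Put
$$W_v=\kappa w_v,\qquad R=\kappa S,\qquad b=\frac{c\sqrt\kappa}{\kappa T},\qquad u_v=\frac{x_v}b,$$
so that $\sum u_v^2=\sum W_v=\kappa T$. Let $C=\{v:1/2\le W_v\le2\}$, and define $\Delta$ by
$$t\Delta=\sum_{v\in C}\big((u_v-1)^2+(W_v-1)^2\big)+\sum_{v\notin C}(u_v^2+W_v).$$
By Lemma \ref{point},
$$Z:=\sum_vx_v\rho^{-W_v}=1-\tau b\sum_vu_vg(W_v)\ge1-\tau c\sqrt\kappa+c_0\tau bt\Delta.$$
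In particular $1/\rho\le Z\le1$. Therefore
\begin{equation}\label{phi}
\phi(\kappa):=r\ln Z+\beta\kappa\ge\psi(\kappa)+c_0\tau rbt\Delta,
\end{equation}
where $\psi(\kappa)=r\ln(1-\tau c\sqrt\kappa)+\beta\kappa$. Set $\phi(0)=0$. We write $\widetilde\PP$ and $\widetilde\E$ when the samples are drawn from the tilted distribution $\tilde x_v=x_v\rho^{-W_v}/Z$. Then $\phi'(\kappa)=\beta(1-\widetilde\E S)$, and every event $\mathcal E$ satisfies
\begin{equation}\label{tilt}
\PP(\mathcal E)=e^{\phi(\kappa)}\,\widetilde\E[\rho^{R-\kappa}1_{\mathcal E}].
\end{equation}
If $\kappa_1<r$, then $r<r^2c^2=O(L)$. So in all cases (\ref{basic}) implies
\begin{equation}\label{end}
\psi(\kappa_1)=\beta(\kappa_1-r)\ge-O(Lt^{-1/4}).
\end{equation}

\begin{lemma}\label{rough}
The minimum of $\phi$ on $[0,\kappa_1]$ is at most $-L+o(L)$.
\end{lemma}
\begin{proof}
Let $\delta=L^{-10}$, and let $\kappa$ minimize $\phi(\kappa)-\beta\delta\kappa$ on $[0,\kappa_1]$.

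{\em Case 1.} $\kappa=0$. Then $\E S\le1-\delta$. Markov's inequality gives $\PP(S<1)\ge\delta$, contradicting (\ref{small}).

{\em Case 2.} $\kappa=\kappa_1$. Then $\psi(\kappa_1)\le\phi(\kappa_1)\le\beta\delta\kappa_1$. By (\ref{basic}), (\ref{phi}) and (\ref{end}),
$$\kappa_1=(1+O(\delta))r,\qquad r=O(L),\qquad b=\frac{1+O(\delta)}{rt},\qquad\Delta=O(\delta r).$$
So $\|\vec u\|^2=(1+O(\delta))rt$ and $\|\vec u-1_C\|^2=O(\delta rt)$. It follows that $|C|=(1+O(\sqrt\delta))rt$ and $\sum_{v\in C}|x_v-1/(rt)|=O(\sqrt\delta)$. Since $\vec x$ is non-increasing, it is within total variation distance $O(\sqrt\delta)$ of the uniform distribution on $[rt]$.

Take $r-1$ uniform samples from $[rt]$. The $j$th smallest exceeds $jt$ for every $j$ exactly when the numbers $r+1-\lceil v_i/t\rceil$ form a parking function. There are $r^{r-2}$ parking functions of length $r-1$, so this has probability $1/r$. Such samples do not form an edge with the vertex $rt$, because $\{t,2t,\dots,rt\}\notin G$. As $x_{rt}>0$, Fact \ref{first} gives $1-P\ge1/r-O(r\sqrt\delta)$. This contradicts $1-P=O(L/t)$.

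{\em Case 3.} $0<\kappa<\kappa_1$. Then $\widetilde\E R=(1-\delta)\kappa$, so $\widetilde\PP(R<\kappa)\ge\delta$. Since $W^2\rho^{-W}=O(\sqrt W)$, the Cauchy--Schwarz inequality gives
$$r\sum_v\tilde x_vW_v^2=O\Big(r\sum_vx_v\sqrt{W_v}\Big)=O(rc\sqrt\kappa)=O(\sqrt{L\kappa}).$$
By (E2) there is $s=O((L\kappa)^{1/4}\sqrt{\ln L})$ with $\widetilde\PP((1-\delta)\kappa-s\le R<\kappa)\ge\delta/2$. Now (\ref{small}) and (\ref{tilt}) give $\phi(\kappa)\le-L+o(L+\kappa)$. On the other hand $\phi(\kappa)\ge\psi(\kappa)\ge\beta\kappa-O(\sqrt{L\kappa})$. Hence $\kappa=O(L)$, and the lemma follows.
\end{proof}

From now on $\kappa$ is a minimizer of $\phi$ on $[0,\kappa_1]$. By Lemma \ref{rough} and (\ref{end}) it is an interior point, so $\widetilde\E R=\kappa$. Let $a_*$ be the smaller root of $p(a)=rc^2$. By (\ref{basic}) it exists and $a_*\le a_0+o(1)<0.4$. Put $\kappa_*=\chi(a_*)=a_*^2/c^2$ and $J=J(a_*)$. Note that $\psi(\kappa_*)=\Psi(a_*)$.

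\begin{lemma}\label{sharp}
We have $\kappa\sim\kappa_*\asymp ra_*\asymp L$ and $rb\asymp1/t$. Moreover,
$$\Delta=o(1),\qquad\phi(\kappa)=\Psi(a_*)+o(1),\qquad q\sim J\asymp1/t.$$
\end{lemma}
\begin{proof}
Differentiation gives $\psi'(s)=\beta(1-p(a_*)/p(c\sqrt s))$. As $p$ is concave, $\psi$ decreases up to $\kappa_*$, then increases, and then possibly decreases up to $\kappa_1$. By Lemma \ref{rough} and (\ref{end}), its minimum is $\Psi(a_*)\le-L+o(L)$. Also $ra_*\asymp r^2c^2=O(L)$. Thus $ra_*\asymp\kappa_*\asymp L$ by (\ref{deriv}), and in particular $r=\Omega(L)$.

By (\ref{basic}) and Lemma \ref{lower}, for each $a\in\{a_*-1/r,\ a_*,\ a_*+1/r\}$,
\begin{equation}\label{compare}
\tfrac{r-1}2\,p(a_*)+tq\le\tfrac{r-1}2\,p(a)+(1+o(1))tJ(a)+o(1).
\end{equation}
By (\ref{deriv}), the first choice of $a$ gives $J=\Omega(1/t)$, and then the second gives $q\le(1+o(1))J$. Hence $\Psi(a_*)\ge-L$ and $\phi(\kappa)-\psi(\kappa_*)=o(L)$. For small fixed $\eps>0$, the formula for $\psi'$ gives $\psi((1\pm\eps)\kappa_*)-\psi(\kappa_*)=\Omega(\eps^2L)$. By the shape of $\psi$ and (\ref{end}), we conclude that $\kappa\sim\kappa_*$. So $rb\asymp1/t$, and $\Delta=o(L)$ by (\ref{phi}).

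\medskip
{\em Claim.} $\PP(S<1)\ge(1-o(1))e^{\phi(\kappa)-\Psi(a_*)}J$.

Choose $\eps\to0$ with $\Delta=o(\eps^2L)$. Let $C'=\{v:|W_v-1|\le\eps\}$ and $\alpha=\tilde x(C')$. The quantity $u_v(W_v+W_v^2)\rho^{-W_v}$ is $O(u_v^2+W_v)$ outside $C$, and is $O(\eps^{-2}((u_v-1)^2+(W_v-1)^2))$ on $C\setminus C'$. Therefore
\begin{equation}\label{outlier}
r\sum_{v\notin C'}\tilde x_v(W_v+W_v^2)=O(\Delta/\eps^2)=o(L).
\end{equation}
As $\widetilde\E R=\kappa$, we get $r\alpha\sim\kappa$ and $\alpha\le1/2$.

Let $X_i$ and $Y_i$ have the distribution of $W_v$ under $\tilde x$, conditioned on $v\in C'$ and on $v\notin C'$ respectively. Let $I$ be binomial with parameters $r$ and $\alpha$, and take all these variables independent. Put
$$R_j=\sum_{i\le j}X_i+\sum_{i\le r-j}Y_i.$$
Then $R_I$ has the tilted distribution of $R$. By (\ref{outlier}), for $j\le2\kappa$ the variable $R_j$ has mean $\kappa+(1+o(1))(j-r\alpha)$ and variance $o(L)$. So there is $\omega\to\infty$ with $\omega=o(\sqrt L)$ such that, for $j_\pm=\lfloor r\alpha\pm\omega\rfloor$, whp $R_{j_-}<\kappa-\omega/2$ and $R_{j_+}>\kappa$. In this event let $j_0$ be the first $j>j_-$ with $R_j\ge\kappa$. We always have $R_{j+1}-R_j\le1+\eps$. Consequently
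$$\kappa-(1+\eps)h\le R_{j_0-h}<\kappa\qquad\text{for }1\le h\le\omega/4.$$
Since $I$ is independent of $(R_j)$, (E3) gives
$$\widetilde\E[\rho^{R-\kappa}1_{R<\kappa}]\ge\frac{1-o(1)}{\sqrt{2\pi\kappa_*(1-\kappa_*/r)}}\sum_{1\le h\le\omega/4}\rho^{-(1+\eps)h}.$$
The sum tends to $1/(\rho-1)$, so the claim follows from (\ref{tilt}).

\medskip
The probability that $S<1$ and two samples coincide is at most
$$\sigma\,\PP\Big(\sum_{i\le r-2}W_{v_i}<\kappa\Big)\le\sigma Z^{r-2}\rho^\kappa\le\sigma\rho^2e^{\phi(\kappa)}\le t^{-2+o(1)}.$$
Together with Lemma \ref{cover}, this shows that
\begin{equation}\label{inN}
\PP(\{S<1\}\setminus\N)=o(1/t).
\end{equation}
So $\PP(S<1)\le(1+o(1))J$. The claim and (\ref{phi}) now give $\phi(\kappa)=\Psi(a_*)+o(1)$, $\Delta=o(1)$ and $q\sim J$. Finally, $J(a_*+1/r)\le(1-\Omega(1))J$ by (\ref{deriv}), so the third choice of $a$ in (\ref{compare}) gives $J=O(1/t)$.
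\end{proof}

Let $X$ be binomial with $r$ or $r-1$ trials and success probability $(1+o(1))a_*$. For $j\sim\kappa_*$ we have
\begin{equation}\label{ratio}
\frac{\PP(X=j-1)}{\PP(X=j)}\sim\frac{\kappa_*(1-a_*)}{(r-\kappa_*)a_*}=\frac1\rho.
\end{equation}
With (E3), this gives $\PP(X=j)\sim\tau\,\PP(X\le j)$.

\begin{lemma}\label{struct}
There is an integer $k\sim\kappa_*$ with the following properties. Put $m=kt-1$, $a=x([m])$, $y_v=rx_v$ and $\bar y=ra/m$, and let $N$ be the number of samples in $[m]$. Then $a\sim a_*$, $\bar y\asymp1/t$, and
\\{\rm(i)} $D:=\sum_{v\le m}(y_v-\bar y)^2+\sum_{v>m}y_v^2=o(1/t)$;
\\{\rm(ii)} $\sum_{v\le m}\min\{(kw_v-1)^2,1\}+\sum_{v>m}kw_v=o(t)$;
\\{\rm(iii)} $\PP(N<k)\asymp1/t$ and $\PP(\N\,\triangle\,\{N<k\})=o(1/t)$.
\end{lemma}
\begin{proof}
Let $\mu=W(C)/|C|$. From $\Delta=o(1)$ we get
$$\mu|C|=\kappa t+o(t),\qquad\mu=1+o(L^{-1/2}),\qquad x(C)\sim b|C|\sim a_*.$$
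The Cauchy--Schwarz inequality also gives $r\sum_v\tilde x_v|W_v-1_C(v)|=o(\sqrt L)$, so that $r\tilde x(C)=\kappa+o(\sqrt L)$.

Let $N_C$ count the samples in $C$. Under either $\PP$ or $\widetilde\PP$, condition on $N_C=j$, where $j\le2\kappa$. Apply (E4) with $1+\xi_v$ equal to $u_v$ or $u_v\rho^{1-W_v}$ respectively. It shows that the samples in $C$ are within distance $o(1)$ of uniform samples, whose contribution to $R$ has mean $\mu j$ and variance $o(1)$. The other samples contribute $o(1)$ whp, because
$$\sum_{v\notin C}rx_v\min(W_v,1)\le rb\sum_{v\notin C}u_v\sqrt{W_v}=o(1)$$
and $\tilde x_v\le\rho x_v$. So there is $\eps\to0$ such that the event
$\mathcal E_j=\{N_C=j,\ |R-\mu j|<\eps\}$
has conditional probability $1-o(1)$ given $N_C=j$, under both measures and uniformly for $j\le2\kappa$.

Let $k=\lceil\kappa/\mu-2\eps\rceil$. For $h\ge1$ the event $\mathcal E_{k-h}$ implies $S<1$. For fixed $h$, Lemma \ref{sharp}, (\ref{tilt}) and (E3) give
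$$\PP(N_C=k-h)\sim\PP(\mathcal E_{k-h})\sim(\rho-1)\rho^{k-\kappa/\mu-h}J.$$
Summing over $h$ and using (\ref{ratio}), we obtain
$$\PP(N_C<k)\sim\PP(N_C<k,\ S<1)\sim\rho^{k-\kappa/\mu}J.$$
By (\ref{inN}) this is at most $(1+o(1))q\sim J$. Hence $k=\kappa/\mu+o(1)$, and (iii) holds with $N_C$ in place of $N$.

Now $|C|=kt+o(t)$. As $\vec w$ is non-increasing, $C$ is an interval, preceded by the $o(t)$ vertices with $W_v>2$. Thus $|C\triangle[m]|=o(t)$ and $\|\vec u-1_{[m]}\|^2=o(t)$. This gives (i), because the sum defining $D$ can only grow when $\bar y$ is replaced by $rb$. It also gives (ii), because $k/\kappa=1+o(L^{-1/2})$. Finally it gives $r\,x(C\triangle[m])=o(1)$. So $a\sim a_*$, and conditionally on either $N_C<k$ or $N<k$, whp no sample lies in $C\triangle[m]$. This proves (iii).
\end{proof}

\subsection{Proof of Proposition \ref{main}}

We keep the notation of Lemma \ref{struct}. We will show that the weighting $\vec x$ loses about $D/2$ on $\A_k$, while the edges outside $\A_k$ regain less than this.

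\begin{lemma}\label{cost}
$P(\A_k,\vec x)\le\Lambda_k-(\frac12-o(1))D$.
\end{lemma}
\begin{proof}
We have $\max y_v=o(1)$ and $\sigma=o(1)$. Also $ra\ge2k$, since $ra/k\sim\rho(1-\tau a_*)>2.5$. So whp $r-2$ samples are distinct, avoid any two given vertices, and include at least $k$ vertices of $[m]$. Consider the outcomes with $N\ge k$ whose only repetition is one pair of samples outside $[m]$. They show that the first inequality in (\ref{fk}) has slack at least $(\frac12-o(1))\sum_{v>m}y_v^2$.

Next, whenever $x_i>a/m>x_j$ with $i,j\le m$, replace these two weights by $a/m$ and $x_i+x_j-a/m$. The product $x_ix_j$ increases by half the decrease in the sum of squares. As a function of these two weights, $f_k$ is a function of $x_i+x_j$ plus a multiple of $x_ix_j$. By the observation above, the coefficient is $(1-o(1))r^2$ throughout the process. When all $m$ weights are equal, $f_k$ has therefore increased by $(\frac12-o(1))\sum_{v\le m}(y_v-\bar y)^2$.
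\end{proof}

Let $N'$ count those of $v_1,\dots,v_{r-1}$ which lie in $[m]$. Let $q_v$ be the probability that $v,v_1,\dots,v_{r-1}$ are distinct and do not form an edge. The probability that $v_1,\dots,v_{r-1}$ are distinct and include $v$ is $(1-o(1))y_v$. So by Fact \ref{first} there is a number $\Gamma$ such that
\begin{equation}\label{FO}
(1-o(1))y_v+q_v=\Gamma\qquad\text{uniformly for }v\in[n].
\end{equation}
Multiply by $x_v$ and sum over $v>m$. Lemma \ref{struct} gives
$$(1-a)\Gamma=O(D/r)+\PP(\N,\ v_r>m)=(1-a)\PP(N'<k)+o(1/t).$$
Summing over $v\le m$ instead gives
$$a\Gamma=(1+o(1))a\bar y+\tfrac1r\E[N1_{\N}]=a\big(\bar y+\PP(N'<k-1)+o(1/t)\big).$$
In the last step we used Lemma \ref{struct}(iii) and $ra\asymp L$; values of $N$ above a large constant times $L$ are negligible by (E3). With (\ref{ratio}) we conclude that
\begin{equation}\label{Gamma}
\Gamma\sim\PP(N'<k),\qquad\bar y\sim\PP(N'=k-1)\sim\tau\Gamma,\qquad\max_vy_v\le(1+o(1))\frac{\bar y}\tau.
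\end{equation}
Since $\PP(N=k-1)=\frac{ra}{k-1}\PP(N'=k-2)$, it follows that, uniformly in $h\ge1$,
\begin{equation}\label{levels}
\PP(N=k-h)\le t\bar y^2\big(\rho^{-1}+o(1)\big)^h.
\end{equation}

Let $G'=\{e\in G:w(e)\ge1\}$. It is left-compressed and contains every typical edge. For $j\in[t]$ put
$$Y_j=\{m+2j+2t(i-1):1\le i\le r-k\},\qquad Q=\{A\in[kt]^{(k)}:A\cup Y_t\in G'\}.$$
The $k$-graph $Q$ is left-compressed. The sets $Y_j$ are disjoint, and $A\cup Y_j\in G$ for all $A\in Q$ and $j\in[t]$. Hence $Q$ has no perfect matching. Let $d(v)$ be the density of the link of $v$ in $Q$.

\begin{lemma}\label{links}
$Q$ has density $1-o(1)$, and $y_v\le(d(v)+o(1))\Gamma$ uniformly for $v\le kt$.
\end{lemma}
\begin{proof}
Take $r$ or $r-1$ samples, and condition on exactly $j\le k$ of them lying in $[m]$. By Lemma \ref{struct}(i) and (E4), these $j$ samples are within distance $o(1)$ of a uniformly random $j$-subset of $[kt]$. The expected number of samples in $(m,m+2ti]$ is at most $2\sqrt{2tiD}=\eta\sqrt i$, where $\eta=o(1)$. Since $\sum_{i\ge1}(\eta\sqrt i)^i/i!=o(1)$, whp the samples outside $[m]$ are {\em late}, meaning that they are distinct and the $i$th smallest is at least $m+2ti$ for every $i$. If an edge of $G'$ consists of a set $A\subseteq[kt]$ with $|A|\le k$ and a late set, then by compression every $k$-subset of $[kt]$ containing $A$ belongs to $Q$.

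We have $\PP(N=k)\asymp1/t$. So by Lemma \ref{struct}(iii), given $N=k$ the samples whp form a typical edge. This proves the first assertion.

Now fix $v\le kt$ and $j<k$. Among the $j$-subsets of $[kt]\setminus\{v\}$, a proportion at most $d(v)$ have all their $(k-1)$-element supersets in the link of $v$. Hence, given $N'=j$, the vertices $v,v_1,\dots,v_{r-1}$ are distinct whp and form an edge of $G'$ with probability at most $d(v)+o(1)$. Thus $q_v\ge(1-d(v)-o(1))\PP(N'<k)-t^{-10}$. The second assertion follows from (\ref{FO}) and (\ref{Gamma}).
\end{proof}

By Lemmas \ref{perfect} and \ref{links}, $d(kt)=o(1)$. Choose $\gamma\to0$ so slowly that each of the following is $o(\gamma^4)$: the density of non-edges of $Q$, the numbers $d(kt)$, $1/L$ and $tD$, and the sum in Lemma \ref{struct}(ii) divided by $t$. The vertices with $d(v)\ge\gamma$ form an initial segment $[m']$ with $m'\le m$. Put $\ell=m-m'$. By Lemma \ref{links} and monotonicity, $y_v=o(1/t)$ uniformly for $v>m'$. Therefore
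\begin{equation}\label{ell}
\ell\bar y^2\le(1+o(1))D\qquad\text{and}\qquad\ell=o(\gamma^4t).
\end{equation}

\begin{lemma}\label{gain}
$P(G\setminus\A_k,\vec x)\le\big(\frac1\tau\ln\frac1\tau+o(1)\big)D$.
\end{lemma}
\begin{proof}
Condition on $N=k-h$, where $1\le h\le k$. By (\ref{Gamma}), the expected number of samples equal to a given $v\le m$ is at most $ky_v/(m\bar y)\le p_1$, where $p_1=(1+o(1))/(\tau t)$. For $v>m$ it is at most $2y_{m+1}$, and for every $v>m'$ it is $o(1/t)$. We bound the conditional probability of obtaining an edge by
\begin{equation}\label{goal}
\frac\ell{\tau ht}+o\Big(\frac\ell t\Big)+O(y_{m+1}^2),
\end{equation}
uniformly in $h$.

{\em Case 1.} $\ell\le t/L^2$. Let $\nu=\lfloor\ell/h\rfloor+1$ and $I=(\nu(k-h),\,kt-\nu h]$. This interval has $k(t-\nu)$ vertices, and its last vertex is at most $m'$. It omits only $k\nu=O(t/L)$ vertices of $[kt]$. So $Q[I]$ has density $1-o(\gamma)$, and the link of its last vertex has density at least $\gamma/2$. By Lemma \ref{perfect} it has a perfect matching, which the sets $Y_j$ extend to $t-\nu$ disjoint edges of $G$. The $\nu$ sets
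$$\{j+\nu(i-1):i\in[k-h]\}\cup\{m+2j-1+2\nu(i-1):i\in[r-k+h]\},\qquad j\in[\nu],$$
are disjoint from these edges and from each other. Hence the last of them is not in $G$. It follows that every edge with $k-h$ vertices in $[m]$ has, for some $i\ge1$, at least $i$ vertices in $[\nu i-1]$ or at least $i$ vertices in $(m,m+2\nu i-2]$. This has conditional probability at most
$$\sum_{i\ge1}\binom{\nu i-1}ip_1^i+\sum_{i\ge1}\binom{2\nu i-2}i(2y_{m+1})^i.$$
The first sum is $(1+o(1))(\nu-1)p_1$; in particular it vanishes when $\nu=1$. The second is $4(\nu-1)y_{m+1}+O(\nu^2y_{m+1}^2)$. This proves (\ref{goal}).

{\em Case 2.} $\ell>t/L^2$. Here $P(G\setminus G',\vec x)\le t^{-10}=o(D)$, so it is enough to prove (\ref{goal}) for edges of $G'$. Let $\zeta=\sum_{v>m'}kw_v$. Lemma \ref{struct}(ii) and monotonicity give $kw_{m'}\le2$, so $\zeta=o(t)$. Monotonicity also gives $kw(Y_t)\le\zeta/(2t)$. For $v\le m'$ put
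$$z_v=kw_v-1+\frac\zeta{2kt},\qquad\theta_v=\max\{-1,\min\{1,z_v/\gamma\}\}.$$
Then $z(A)\ge0$ for every edge $A\subseteq[m']$ of $Q$, and $\sum\theta_v^2=o(\gamma^2t)$ by the choice of $\gamma$. Consider the distribution on $[m']$ proportional to $1-\theta_v$. By (E4) and (\ref{ell}), $k$ samples from it are within distance $o(\gamma)$ of a uniformly random $k$-subset of $[kt]$. Lemma \ref{dual}, with $\gamma/2$ in place of $\gamma$, gives $\sum(1-\theta_v)z_v\ge0$. Hence
$$0\le\sum_{v\le m'}\theta_vz_v\le\sum_{v\le m'}z_v\le kT-m'-\frac\zeta2=(1+o(1))\ell-\frac\zeta2.$$
Consequently $\zeta=O(\ell)$, and
$$\sum_{|z_v|>\gamma}|z_v|\le(1+o(1))\ell,\qquad\sum_{|z_v|\le\gamma}z_v^2=O(\gamma\ell),\qquad\Big|\sum_{|z_v|\le\gamma}z_v\Big|=O(\ell).$$

Let $X_1$ be the sum of $z_v$ over the samples $v\le m'$ with $z_v>\gamma$, plus the sum of $kw_v$ over the samples $v>m'$. Let $X_2$ be the sum of $z_v$ over the samples $v\le m'$ with $|z_v|\le\gamma$. If the samples form an edge of $G'$, then $X_1+X_2\ge h$. The variable $X_1$ is non-negative, with conditional mean at most $(1+o(1))\ell/(\tau t)$. The variable $X_2$ has conditional variance $o(\ell/t)$. By the Cauchy--Schwarz inequality, its conditional mean is
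$$\frac{k-h}m\sum_{|z_v|\le\gamma}\frac{y_v}{\bar y}z_v=O\Big(\frac\ell t+\frac{\sqrt{D\gamma\ell}}{t\bar y}\Big)=o(1).$$
For each fixed $\eps\in(0,1)$, Chebyshev's inequality bounds the probability of $X_2\ge\eps$ by $o(\ell/t)$. Markov's inequality bounds that of $X_1\ge h-\eps$ by $(1+o(1))\ell/(\tau(h-\eps)t)$. As $\eps$ is arbitrary, this proves (\ref{goal}).

\medskip
Finally, multiply (\ref{goal}) by (\ref{levels}) and sum over $h$. The lemma follows from (\ref{ell}), since $\sum_{h\ge1}\rho^{-h}/h=\ln(1/\tau)$ and $y_{m+1}^2\le D$.
\end{proof}

We have $\frac1\tau\ln\frac1\tau=0.4683\ldots$. So for large $t$, Lemmas \ref{cost} and \ref{gain} give
$$P(G\setminus\A_k,\vec x)\le0.469D\qquad\text{and}\qquad P\le\Lambda_k-0.499D+0.469D.$$
As $0.469\le16\cdot0.03$, Proposition \ref{main} is proved. \qed

\subsection{Proofs of Theorem \ref{lagr} and Corollary \ref{phase}}

\begin{lemma}\label{rigid}
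Fix $r$, $t\ge3$ and $k$, and let $m=kt-1$. Consider a sequence of $M_t^r$-free $r$-graphs $G$ with weightings $\vec x$ such that $P(G\cap\A_k,\vec x)\to\Lambda$. Then $k$ is optimal, $\min_{v\le m}x_v=\Omega(1)$, $\max_{v>m}x_v=o(1)$, and eventually $G\subseteq\A_k$.
\end{lemma}
\begin{proof}
By (\ref{fk}), $k$ is optimal and every limit point of $(1-x([m]),x_1,\dots,x_m)$ maximizes $f_k$. This bounds the first $m$ weights from below. By Fact \ref{max}, either $k=r$ and $x([m])\to1$, or $k\le r-2$ and $1-x([m])=\Omega(1)$. In the latter case the first inequality in (\ref{fk}) has slack at least $x_1\cdots x_kx_v^{r-k}$ for each $v>m$. So $\max_{v>m}x_v\to0$ in both cases.

Suppose that $e\in G\setminus\A_k$. Choose $t-1$ disjoint $k$-subsets of $[m]\setminus e$, and add to each of them $r-k$ independent samples conditioned to lie outside $[m]$. Since $P(\A_k\setminus G,\vec x)\to0$, whp we obtain edges of $G$. Whp they are also disjoint from each other and from $e$, a contradiction.
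\end{proof}

\begin{proof}[Proof of Theorem \ref{lagr}]
Let $G$ be $M_t^r$-free, labelled so that an optimum weighting $\vec x$ is non-increasing. Take $G^*$ from Fact \ref{shift}, with a non-increasing optimum weighting $\vec x^{\,*}$. Then $P(G,\vec x)\le P(G^*,\vec x)\le P(G^*,\vec x^{\,*})$. If the last number is at least $\Lambda-t^{-3}$, we apply Proposition \ref{main} to the subgraph induced by the support of $\vec x^{\,*}$. For some $k$ it gives
$$0\le P(G^*\setminus\A_k,\vec x^{\,*})\le16\big(\Lambda_k-P(G^*,\vec x^{\,*})\big).$$
Hence $\pi_\lambda(M_t^r)=\Lambda$.

Suppose that the second assertion fails. Take a sequence of counterexamples with $P(G,\vec x)\to\Lambda$ and with $k$ constant. Lemma \ref{rigid}, applied to $(G^*,\vec x^{\,*})$, shows that $k$ is optimal and that eventually $G^*\subseteq\A_k$. Applied to $(G^*,\vec x)$, it then gives $x_{m+1}/x_m\to0$. If $e\in G\setminus\A_k$, then some step from $e$ to $e^*$ replaces a vertex outside $[m]$ by one inside. Thus $P(G\setminus\A_k,\vec x)\le x_{m+1}/x_m\to0$. A third application of Lemma \ref{rigid} gives $G\subseteq\A_k$, a contradiction.
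\end{proof}

\begin{proof}[Proof of Corollary \ref{phase}]
Suppose that $k<r$ is optimal. Take $\A_k$ on $[n]$, with $n$ very large in terms of $r$ and $t$, and let $G$ be its restriction to the support of a non-increasing optimum weighting. By Lemma \ref{rigid} this support is as large as we wish, so Sections 3.1--3.3 apply to $G$. They produce an integer $k'\sim\chi(a_*)$ for which the conclusion of Proposition \ref{main} holds, and Lemma \ref{rigid} gives $G\subseteq\A_{k'}$. The last $k$ vertices of $[kt-1]$, together with $r-k$ vertices beyond $rt$, form an edge which lies in $\A_{k'}$ only if $k'=k$. So by Lemma \ref{sharp} and (\ref{basic}),
$$k\sim\chi(a_*)\asymp L,\qquad\Psi(a_*)\sim-L,\qquad t(1-\Lambda)\sim rp(a_*)/2.$$
Since $a_*\le a_0+o(1)$ and $\Psi(a_0)=-r/C_*$, we get $r\ge(C_*-o(1))L$. This proves (i).

If $r\ge(C_*+\eps)L$, choose $a<a_0$ with $\Psi(a)=-L$. Then $p(a)\le1-\Omega(1)$ and $tJ(a)=o(1)$, so Lemma \ref{lower} gives $t(1-\Lambda)\le(1-\Omega(1))(r-1)/2$. If $k=r$ were optimal, then $1-\Lambda_r=o(1)$, and hence $t(1-\Lambda_r)\sim(r-1)/2$. This contradiction proves (ii).

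If $r/L\to\infty$, then $a_*\to0$. So $\chi(a_*)\sim ra_*/\rho$, $\Psi(a_*)\sim-\beta\chi(a_*)$ and $rp(a_*)\sim\rho^2\chi(a_*)$, which gives (iii).
\end{proof}

\section{An application to a hypergraph Tur\'an problem}

In this section $r\ge3$ and $t\ge t_0$ are fixed, $n\to\infty$, and $H=H_{rt}^{M_t^r}$. Let $\mathfrak B$ be the class of all subgraphs of the $r$-graphs $B_k(V_0,\dots,V_{kt-1})$, $k\in[r]$. It is closed under cloning and deleting vertices. Its members are subgraphs of blowups of the $\A_k$, so $\sup_{B\in\mathfrak B}r!\lambda(B)=\Lambda$. They are also $H$-free. Indeed, any two vertices of the matching in a copy of $H$ lie in a common edge. So this matching would have at most $kt-1$ vertices outside $V_0$, whereas it needs $kt$.

We use the following special case of a theorem of Norin and Yepremyan.

\begin{theo}{\rm(\cite[Corollary 2.8]{NY}; see \cite[Theorem 3.1]{BNY})}\label{NY}
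Let $F$ be an $r$-graph on $p$ vertices. Let $\mathfrak H$ be a class of $H_p^F$-free $r$-graphs which is closed under cloning and deleting vertices, and let $\alpha=\sup_{G\in\mathfrak H}r!\lambda(G)$. Suppose that for some $\eps>0$:
\\{\rm(1)} for large $n$, every $H_p^F$-free $r$-graph on $n$ vertices which has minimum degree at least $(\alpha-\eps)\binom n{r-1}$ and differs from a member of $\mathfrak H$ in at most $\eps n^r$ edges belongs to $\mathfrak H$;
\\{\rm(2)} every $F$-free $r$-graph $G$ with $r!\lambda(G)>\alpha-\eps$ belongs to $\mathfrak H$.
\\Then for large $n$, every largest $H_p^F$-free $r$-graph on $n$ vertices belongs to $\mathfrak H$.
\end{theo}

\subsection{Stability}

\begin{lemma}\label{local}
Consider a sequence of $H$-free $r$-graphs $G$ on $n\to\infty$ vertices, with minimum degree at least $(\Lambda-o(1))\binom n{r-1}$, which differ from members of $\mathfrak B$ in $o(n^r)$ edges. Then eventually $G\in\mathfrak B$.
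\end{lemma}
\begin{proof}
We may pass to subsequences. So assume that $|G\setminus B|=o(n^r)$, where $B=B_k(V_0,\dots,V_m)$, $k$ is fixed, and $|V_i|/n\to z_i$. Then $f_k(\vec z)=\Lambda$ and $|G\triangle B|=o(n^r)$. By Fact \ref{max}, either $k\le r-2$ and $z_0>0$, or $k=r$ and we may take $V_0=\emptyset$. As $\vec z$ maximizes $f_k$, every vertex of $B$ has degree $(\Lambda+o(1))\binom n{r-1}$.

Call a vertex {\em regular} if its links in $G$ and $B$ differ in at most $\eta n^{r-1}$ sets. Here $\eta\to0$ slowly, so that all but $o(n)$ vertices are regular. Call two vertices {\em joined} if they lie in more than $|V(H)|n^{r-3}$ common edges of $G$. A regular vertex of $V_i$ is joined to all but $o(n)$ vertices outside $V_i$, and when $i=0$ also to all but $o(n)$ vertices of $V_0$. Extension edges for joined pairs can be chosen greedily when we build a copy of $H$.

\medskip
Claim 1. {\em No edge of $G$ contains two regular vertices of the same $V_i$, $i\ge1$.}

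Suppose that an edge $e$ contains two such vertices $u,u'$. Split the other $kt-2$ classes among $V_1,\dots,V_m$ into two groups of size $k-1$ and $t-2$ groups of size $k$. For each group take a random vertex from each of its classes and $r-k$ random vertices from $V_0$. Add $u$ and $u'$ to the two smaller sets. Whp we obtain $t$ disjoint edges of $G$ avoiding $e\setminus\{u,u'\}$, in which all pairs other than $\{u,u'\}$ are joined. Using $e$ for that pair, we find $H$, a contradiction.

\medskip
Claim 2. {\em Let $e\in G$. Call a class {\em available} if $\Omega(n)$ of its vertices are joined to every vertex of $e$. If $k=r$ or $V_0$ is available, then fewer than $k(t-1)$ of $V_1,\dots,V_m$ are available.}

Otherwise, choose $t-1$ random edges of $B$ among these vertices, using disjoint groups of $k$ available classes. Whp they form a copy of $M_t^r$ in $G$ together with $e$, and any two vertices from different edges are joined. This again gives $H$.

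\medskip
Claim 3. {\em The link in $G$ of every vertex $v$ differs in $o(n^{r-1})$ sets from the link in $B$ of some vertex.}

Consider any sequence of vertices $v$. Let $U_i$ be the set of regular vertices of $V_i$ which are joined to $v$. We may assume that each $|U_i|/n$ converges, and that among $i\ge1$ the limit is zero exactly for $i=1,\dots,h$, where $h\ge0$. Delete from the link of $v$ the $o(n^{r-1})$ sets which are not contained in the union of the $U_i$ with positive limit. By Claim 1, each remaining set meets each $V_i$, $i\ge1$, at most once.

If $k<r$ and $|U_0|=o(n)$, then the remaining sets lie in the link in $B$ of a vertex of $V_0$, and the degree condition proves the claim. Otherwise Claim 2 applies. If a remaining set meets $j$ of $V_{h+1},\dots,V_m$, then $m-h-j<k(t-1)$, that is, $j\ge k-h$. For $h=0$ this forces $k<r$ and describes the link of a vertex of $V_0$. For $h=1$ it describes the link of a vertex of $V_1$. In both cases the degree condition proves the claim.

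Suppose that $h\ge2$, and let $U=V_1\cup\dots\cup V_h$. Delete from $B$ all edges meeting $U$. As $\Omega(n^r)$ of them meet $U$ at least twice, we lose at most $|U|\Lambda\binom n{r-1}-\Omega(n^r)$ edges. Now give every vertex of $U$ the remaining link of $v$. This adds at least $|U|(\Lambda-o(1))\binom n{r-1}$ edges, so the resulting $r$-graph has density $\Lambda+\Omega(1)$. Contract each of $U,V_{h+1},\dots,V_m$ to a vertex. Give these vertices the values $h,1,\dots,1$, and give the vertices of $V_0$ the value $0$. Every edge has value at least $k$, and the total is $kt-1$. So the contracted $r$-graph is $M_t^r$-free, while $r!$ times its Lagrangian exceeds $\Lambda$. This contradicts Theorem \ref{lagr} and proves Claim 3.

\medskip
Move each of the $o(n)$ irregular vertices to the class given by Claim 3. For the new partition, and a larger $\eta=o(1)$, every vertex is regular. By Claim 1, every edge of $G$ meets each of $V_1,\dots,V_m$ at most once. By Claim 2, it meets at least $k$ of them. Thus $G\in\mathfrak B$.
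\end{proof}

\subsection{Proof of Theorem \ref{turan}}

Apply Theorem \ref{NY} with $F=M_t^r$ and $\mathfrak H=\mathfrak B$. Condition (1) follows from Lemma \ref{local}, and condition (2) from Theorem \ref{lagr}. So for large $n$ every extremal $r$-graph is contained in some $B_k(V_0,\dots,V_{kt-1})$. As the latter is $H$-free, the two are equal, and $ex(n,H)=\max_kb_k(n)$. Finally $b_k(n)=(\Lambda_k+o(1))\binom nr$, so $k$ is optimal. \qed

\medskip
{\bf Remarks.} We have not computed $t_0$, and the proof says nothing about $t<t_0$. We conjecture that $\pi_\lambda(M_t^r)=\max_k\Lambda_k$ for all $r\ge3$ and $t\ge2$. By \cite{HK,JPW,BNY} this also holds when $r=3$ or $t=2$. After Theorem \ref{lagr}, only finitely many values of $t$ remain.

\end{document}
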